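\documentclass[11pt]{article}

\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\BO}{\mathbf{BO}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\hq}{/\!\!/}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\HGr}{HGr}
\DeclareMathOperator{\Rep}{\mathbf{Rep}}
\DeclareMathOperator*{\hocolim}{hocolim}

\numberwithin{equation}{subsection}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\theoremstyle{plain}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
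\newtheorem*{maintheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\title{\textsc{hermitian atiyah-segal completion for symplectic groups via euler classes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the completion theorem of Hornbostel, Rohrbach and Zibrowius for the Grothendieck-Witt ring of $\B\Sp_{2r}$. The Hermitian representation ring is generated by lifts of the Euler classes of $\Sp_2,\dots,\Sp_{2r}$. With these generators, the theorem follows from the Gysin sequence by induction on the rank.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{HRZ}, Hornbostel, Rohrbach and Zibrowius prove an analogue of the Atiyah-Segal completion theorem \cite{AS} for symplectic groups and Hermitian $K$-theory. Earlier results of this kind include those of Totaro \cite{Tot} and Krishna \cite{Kri} in algebraic $K$-theory, and Rohrbach's theorem \cite{Roh} on the Hermitian $K$-theory of split tori. Write $\GW^\pm=\GW^+\oplus\GW^-$ for the Grothendieck-Witt ring of symmetric and anti-symmetric forms. For an algebraic group $G$ over a field $k$, put
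\[
  IO_G=\ker\bigl(\GW^+(\Rep(G))\to\GW^+(k)\bigr).
\]
Their theorem, which we obtain as Corollary~\ref{cor:main}, reads as follows.

\begin{maintheorem}[Hornbostel-Rohrbach-Zibrowius]
For every field $k$ with $\operatorname{char}k\neq2$ and every $r\geq 1$, the canonical $\GW^\pm(k)$-algebra homomorphism $\GW^\pm(\Rep(\Sp_{2r}))\to\GW^\pm(\B\Sp_{2r})$ induces an isomorphism
\[
  \GW^\pm(\Rep(\Sp_{2r}))^\wedge_{IO_{\Sp_{2r}}}\xrightarrow{\ \cong\ }\GW^\pm(\B\Sp_{2r}).
\]
\end{maintheorem}

The proof in \cite{HRZ} determines the two rings separately and then compares them by restriction to $\Sp_2^{\times r}$. For the source, it constructs an additive basis and analyses the exterior powers of the standard representation, first in characteristic zero and then by reduction modulo $p$. For the target, it identifies $\B\Sp_{2r}$ with an infinite quaternionic Grassmannian by means of acceptable gadgets. It then appeals to Panin and Walter \cite{PW18,PW22} for the quaternionic projective bundle theorem, Borel classes, the symplectic splitting principle and the cohomology of these Grassmannians.

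\medskip

We use none of these steps. Instead we work along the chain of subgroups $1\subset\Sp_2\subset\Sp_4\subset\dots\subset\Sp_{2r}$. The Euler class of the standard representation of $\Sp_{2s}$ is a Koszul complex, so it already lives in the Hermitian representation ring, and its leading term is the $s$-th exterior power. It follows that suitable lifts $x_1,\dots,x_r$ of these Euler classes \emph{generate} $\GW^\pm(\Rep(\Sp_{2r}))$. This is all the representation theory we need. The same classes occur in the Gysin sequences that link consecutive groups of the chain, and these sequences show that $\GW^\pm(\B\Sp_{2r})$ is the power series ring on $x_1,\dots,x_r$. So a single induction computes the target, identifies the map, and shows that there are no relations in the source.

The external inputs are the classification of simple representations by highest weights, and the basic properties of Hermitian $K$-theory as a cohomology theory, including the Thom isomorphism. They are stated in Sections~\ref{sub:setup} and~\ref{sub:gysin}.

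\medskip

Several of the techniques are borrowed. The reduction of forms to simple representations goes back to \cite{QSS}. It is combined with highest weights in \cite{CH}, \cite{Zib} and \cite[\S2.3]{HRZ}, and Section~\ref{sub:leading} is a reduced version of that argument. Gysin induction over the classical groups is standard in topology. It was used for Chow rings by Molina Rojas and Vistoli \cite{MRV}, and for the Chow-Witt ring of $\B\Sp_{2r}$ by Hornbostel and Wendt \cite{HW}. Working with towers on which Euler classes are nilpotent is an idea of Atiyah and Segal \cite{AS}, and our approximations of $\B\Sp_{2r}$ are those of Totaro \cite{Tot} and Morel-Voevodsky \cite{MV}. That $\GW^\pm(\B\Sp_{2r})$ is a power series ring is due to Panin and Walter; we reprove it along the way. Our contribution is the choice of Euler classes as generators of the representation ring, and the resulting proof.

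\section{The Grothendieck-Witt ring of symplectic representations}

In this section we construct the generators $x_1,\dots,x_r$. Throughout the paper, $\operatorname{char}k\neq2$ and $A:=\GW^\pm(k)$.

\subsection{Symplectic groups -- the setup}\label{sub:setup}

Let $(V,\psi)$ be a symplectic vector space with symplectic basis $p_1,q_1,\dots,p_r,q_r$. For $0\le s\le r$, let $V_s$ be the span of the first $s$ pairs, and let $G_s=\Sp(V_s)$, acting trivially on $V_s^\perp$. We put
\[
  G=G_r,\qquad R_s=\GW^\pm(\Rep(G_s)),\qquad R=R_r,\qquad I=\ker(R\to A).
\]
The $R_s$ are commutative $A$-algebras.

A \emph{form} is a finite-dimensional representation with a nondegenerate invariant bilinear form that is $\epsilon$-symmetric for some sign $\epsilon$. We write $H^\epsilon(L)$ for the $\epsilon$-symmetric hyperbolic form on $L\oplus L^\vee$. If $L$ is a totally isotropic subrepresentation of an $\epsilon$-symmetric form $W$, then sub-Lagrangian reduction (\cite[Lemma~5.3]{QSS}, see also \cite[\S1.1]{Zib}) gives
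\begin{equation}\label{eq:sublagrangian}
  [W]=[L^\perp/L]+[H^\epsilon(L)].
\end{equation}

Fix $s\geq1$. We order the weight lattice $\Z^s$ of the diagonal torus of $G_s$ \emph{lexicographically}. This total order is compatible with addition, and the usual positive roots are positive for it. The dominant weights are the $\mu$ with $\mu_1\geq\dots\geq\mu_s\geq0$, and they form a well-ordered set. They are the $\N$-linear combinations of the weights $\omega_j=(1,\dots,1,0,\dots,0)$ with $j$ ones. The dominant weights below $\omega_s$ are exactly $0=\omega_0<\omega_1<\dots<\omega_{s-1}$.

The following facts hold in every characteristic \cite[II.1--II.2]{Jan}.
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} The weights of a representation, counted with multiplicity, are invariant under signed permutations. In particular, a representation and its dual have the same weights, and the largest weight of a nonzero representation is dominant.
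\item\label{W2} The largest weight $\mu$ of a simple representation has multiplicity one and determines the representation up to isomorphism. We denote this representation by $L_\mu$. Its endomorphisms are scalars.
\end{enumerate}

\subsection{Forms with a leading weight}\label{sub:leading}

\begin{definition}
A form has \emph{leading weight} $\mu$ if $\mu$ is its largest weight and has multiplicity one. We write $F_{\le\mu}$ and $F_{<\mu}$ for the subgroups of $R_s$ generated by the forms whose weights are all $\le\mu$, respectively all $<\mu$. Both are $A$-submodules.
\end{definition}

\begin{lemma}\label{lem:leading}
Let $W$ be a form with leading weight $\mu$.
\begin{enumerate}[label=(\alph*)]
\item If $W'$ also has leading weight $\mu$, then $[W']\equiv\langle a\rangle[W]$ modulo $F_{<\mu}$ for some $a\in k^\times$.
\item $F_{\le\mu}=A\cdot[W]+F_{<\mu}$.
\end{enumerate}
\end{lemma}

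\begin{proof}
Let $W'$ be any nonzero form with weights $\le\mu$, and let $L\subset W'$ be a simple subrepresentation. Either $L\cap L^\perp=0$ and $W'=L\perp L^\perp$, or $L\subset L^\perp$ and \eqref{eq:sublagrangian} applies. By induction on the dimension, $[W']$ is therefore a sum of classes $[L,\phi]$ and $[H^\epsilon(L)]$ with $L$ simple, and the weights of the summands together are the weights of $W'$. By \ref{W1} and \ref{W2}, the summands with $L\not\cong L_\mu$ lie in $F_{<\mu}$. A summand $[L_\mu,\phi]$ contributes one to the multiplicity of $\mu$, and a summand $[H^\epsilon(L_\mu)]$ contributes two.

Hence a form with leading weight $\mu$ is congruent modulo $F_{<\mu}$ to a single form on $L_\mu$. In particular $[W]\equiv[L_\mu,\phi]$ for some $\phi$, say of sign $\delta$. By \ref{W2}, every other form on $L_\mu$ is a multiple $a\phi$, with class $\langle a\rangle[L_\mu,\phi]$. This proves (a). Since moreover $H^\epsilon(L_\mu)\cong H^{\epsilon\delta}(k)\otimes(L_\mu,\phi)$, all the summands above lie in $A\cdot[W]+F_{<\mu}$. This proves (b).
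\end{proof}

\subsection{Euler classes as generators}

For $1\le s\le r$, the wedge product with values in $\Lambda^{2s}V_s\cong k$ makes $\Lambda^sV_s$ a $(-1)^s$-symmetric form for $G_s$.

\begin{definition}\label{def:euler}
The \emph{Euler class} of $V_s$ is
\[
  e_s=[\Lambda^sV_s,\wedge]+\sum_{j=0}^{s-1}(-1)^{s-j}\,[H^{(-1)^s}(\Lambda^jV_s)]\ \in R_s.
\]
\end{definition}

For example, $e_1=[V_1,\psi]-[H^-(k)]$. The image of $e_s$ in $A$ is always zero. Indeed, once we forget the group action, $p_1\wedge\Lambda^{s-1}V_s$ is a Lagrangian of $\Lambda^sV_s$. So the image is an integer multiple of a hyperbolic plane, and its rank is $\pm\sum_{j=0}^{2s}(-1)^j\binom{2s}{j}=0$.

\begin{proposition}\label{prop:generators}
There are elements $x_1,\dots,x_r\in I$ that generate $R$ as an $A$-algebra, such that $x_s$ restricts to $e_s\in R_s$ for each $s$.
\end{proposition}

\begin{proof}
Let $\lambda_j\in R$ be the class of $\Lambda^jV$ with the form $\Lambda^j\psi$, given by $\det(\psi(v_a,w_b))$. Thus $\lambda_0=1$. As a form for $G_s$ with $s\geq j$, it has leading weight $\omega_j$.

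First take $s=r$. Leading weights add under tensor products, so every dominant weight $\mu$ is the leading weight of a tensor product of the forms $\Lambda^jV$. Also, $F_{<\mu}$ is the sum of the $F_{\le\nu}$ over all dominant $\nu<\mu$. By Lemma~\ref{lem:leading}\,(b) and induction on $\mu$, the elements $\lambda_1,\dots,\lambda_r$ generate the $A$-algebra $R$.

Now work in $R_s$ for any $s\geq1$. By Lemma~\ref{lem:leading}\,(b), the $A$-module $F_{<\omega_s}$ is spanned by the restrictions of $\lambda_0,\dots,\lambda_{s-1}$. It contains the hyperbolic terms of $e_s$, and the remaining term of $e_s$ has leading weight $\omega_s$. By Lemma~\ref{lem:leading}\,(a), $e_s$ is therefore the restriction of an element
\[
  x_s=\langle a_s\rangle\lambda_s+\sum_{j<s}c_{sj}\lambda_j\ \in R,\qquad a_s\in k^\times,\ c_{sj}\in A.
\]
This substitution is triangular with units on the diagonal, so $x_1,\dots,x_r$ also generate $R$. They lie in $I$ because each $e_s$ maps to zero in $A$.
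\end{proof}

\section{The Grothendieck-Witt ring of the classifying space}

We first set up the Gysin sequence for $G_{s-1}\subset G_s$. We then choose one sequence of free $G$-varieties that serves for all the subgroups $G_s$ at once, and carry out the induction on $s$. All varieties are smooth and quasi-projective over $k$.

\subsection{Gysin sequences}\label{sub:gysin}

For $i\in\Z$, put $\GW^\pm_i(Y)=\GW^{[0]}_i(Y)\oplus\GW^{[2]}_i(Y)$, where shifts are read modulo four by periodicity. We use the following properties; see \cite{Sch} and \cite{PW18}, and \cite[\S1]{FH} for a summary.

\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} The groups $\GW^\pm_i$ have versions with supports and natural long exact localization sequences. Pullback along a torsor under a vector bundle is an isomorphism. The ring $\GW^\pm_0(Y)$ is $\GW^\pm(Y)$, and it acts naturally on all these groups. Products of classes with supports are supported on the intersection.
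\item\label{H2} Let $E\to Y$ be a vector bundle of even rank with trivialized determinant. Its Thom class is the class of the Koszul complex $\Lambda^\bullet E^\vee$ of the tautological section on $E$, with the wedge pairing. Multiplication by this class is an isomorphism from $\GW^\pm_i(Y)$ to $\GW^\pm_i(E\text{ on }Y)$ \cite[Theorem~5.1]{PW18}.
\item\label{H3} The theory is represented by a motivic ring spectrum $\BO$ \cite[Theorem~13.4]{PW18}. As in \cite{HRZ}, the ring $\GW^\pm$ of a motivic space is defined as $\BO^{0,0}\oplus\BO^{4,2}$. For a sequence of varieties $Y_n$ we thus have the Milnor sequence
\[
  0\to{\lim_n}^1\GW^\pm_1(Y_n)\to\GW^\pm(\hocolim_nY_n)\to\lim_n\GW^\pm(Y_n)\to0.
\]
\end{enumerate}

A $G_s$-torsor $P\to Y$ defines an $A$-algebra homomorphism $R_s\to\GW^\pm(Y)$, $x\mapsto x(P)$, by $W\mapsto P\times^{G_s}W$. Such torsors are Zariski-locally trivial, because symplectic bundles have local symplectic bases.

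\begin{lemma}\label{lem:nilpotent}
If $x\in R_s$ maps to zero in $A$, then $x(P)$ is nilpotent.
\end{lemma}

\begin{proof}
Cover $Y$ by $N$ open sets over which $P$ is trivial. The class $x(P)$ vanishes on each of them, so it lifts to a class supported on the complement of each. Hence $x(P)^N$ comes from a class with empty support.
\end{proof}

\begin{lemma}\label{lem:gysin}
For $s\geq1$ and a $G_s$-torsor $P\to Y$, there is a long exact sequence
\[
  \cdots\to\GW^\pm_i(Y)\xrightarrow{\,e_s(P)\,}\GW^\pm_i(Y)\to\GW^\pm_i(P/G_{s-1})\to\GW^\pm_{i-1}(Y)\to\cdots,
\]
natural with respect to pullback of torsors, in which the middle map is the pullback.
\end{lemma}

\begin{proof}
Let $E=P\times^{G_s}V_s$, a symplectic bundle. By \ref{H1} and \ref{H2}, the localization sequence for the zero section of $E$ has the stated form, with $E\smallsetminus0$ in place of $P/G_{s-1}$. Its first map is multiplication by the restriction of the Thom class to the zero section.

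This restriction is the complex $\bigoplus_j\Lambda^jE^\vee[j]$ with zero differential, and $E^\vee\cong E$. The wedge pairing matches degree $j$ with degree $2s-j$. So the complex is the orthogonal sum of its middle term and of the hyperbolic complexes on $\Lambda^jE[j]$ for $j<s$. Shifting by $-s$ identifies $\GW_0^{[2s]}(Y)$ with $\GW^{(-1)^s}(Y)$. The hyperbolic map factors through $K_0$, where $[\Lambda^jE[j-s]]=(-1)^{s-j}[\Lambda^jE]$. The restricted Thom class is therefore $e_s(P)$, up to a unit $\pm\langle\pm1\rangle$ that depends only on $s$ and on sign conventions (compare \cite[\S3]{Aue}). We absorb this unit into the Thom isomorphism.

Finally, $G_s/G_{s-1}$ is the variety of pairs $(v,w)$ in $V_s$ with $\psi(v,w)=1$, so $P/G_{s-1}$ is the variety of such pairs in $E$. The projection $(v,w)\mapsto v$ makes it a torsor under the vector bundle $v^\perp$ over $E\smallsetminus0$. By \ref{H1}, we may replace $E\smallsetminus0$ by $P/G_{s-1}$.
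\end{proof}

\subsection{Approximating the classifying space}\label{sub:model}

For $n\geq2r$, let $U_n\subset V^n$ be the open subvariety of $n$-tuples that span $V$. We embed $U_n$ in $U_{n+1}$ by appending a zero vector. As $U_n$ is a $\GL(V)$-torsor over a Grassmannian, the quotients
\[
  Y_{s,n}=U_n/G_s\qquad(0\le s\le r)
\]
are varieties, and $U_n\to Y_{s,n}$ is a $G_s$-torsor.

Let $\B G$ be the simplicial classifying space. It is motivically equivalent to the \'etale classifying space, since $G$-torsors are Zariski-locally trivial \cite[\S4.1]{MV}. Part (b) of the next lemma is a case of \cite[Proposition~4.2.6]{MV}, but here it has a direct proof.

\begin{lemma}\label{lem:model}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The inclusion $U_n\to U_{n+2r}$ is $\A^1$-homotopic to a constant map.
\item The torsors $U_n\to Y_{r,n}$ induce a motivic equivalence $\hocolim_nY_{r,n}\simeq\B G$.
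\end{enumerate}
\end{lemma}

\begin{proof}
For (a), use the homotopy $(v,t)\mapsto((1-t)v,\,tb)$, where $b\in V^{2r}$ is a basis. The tuple on the right spans $V$ because $t$ and $1-t$ do not vanish simultaneously.

By (a), $U_\infty=\bigcup_n U_n$ is motivically contractible. Write $-\hq G$ for the bar construction. In simplicial degree $m$, the map $U_\infty\hq G\to\B G$ is the projection $U_\infty\times G^m\to G^m$. It is thus a motivic equivalence in each degree, and hence a motivic equivalence. On the other hand, $U_n\hq G\to Y_{r,n}$ is a Zariski-local equivalence, because the torsor is Zariski-locally trivial. Passing to the colimit gives (b).
\end{proof}

\subsection{The completion theorem}

Fix $x_1,\dots,x_r$ as in Proposition~\ref{prop:generators}, and put
\[
  A_i=\GW^\pm_i(k),\qquad M^i_{s,n}=\GW^\pm_i(Y_{s,n}),\qquad M^i_s=\lim_nM^i_{s,n}.
\]
The ring $R$ acts on $M^i_{s,n}$ through $R\to R_s\to\GW^\pm(Y_{s,n})$. As $x_s$ restricts to $e_s$, Lemma~\ref{lem:gysin} gives exact sequences
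\begin{equation}\label{eq:gysin}
  \cdots\lra M^i_{s,n}\xrightarrow{\ x_s\ }M^i_{s,n}\lra M^i_{s-1,n}\lra M^{i-1}_{s,n}\lra\cdots
\end{equation}
that are compatible as $n$ varies. By Lemma~\ref{lem:nilpotent}, each $x_j$ is nilpotent on $Y_{s,n}$. So the substitution $X_j\mapsto x_j$ defines maps
\[
  \theta_{s,n}\colon A_i[[X_1,\dots,X_s]]\lra M^i_{s,n},
\]
again compatible as $n$ varies. For a series $f$ that does not involve $X_s$, the class $\theta_{s,n}(f)$ pulls back to $\theta_{s-1,n}(f)$ on $Y_{s-1,n}$.

\begin{lemma}\label{lem:ML}
For all $s$, $i$ and $n$, there is an $m\geq n$ such that the image of $M^i_{s,m}\to M^i_{s,n}$ is contained in the image of $\theta_{s,n}$. In particular, the tower $(M^i_{s,n})_n$ satisfies the Mittag-Leffler condition.
\end{lemma}

\begin{proof}
The second claim follows from the first, because the image of $\theta_{s,n}$ lifts to every level of the tower. We prove the first by induction on $s$. For $s=0$ we have $Y_{0,n}=U_n$, and $m=n+2r$ works by Lemma~\ref{lem:model}\,(a).

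Let $s\geq1$, and choose $N$ with $x_s^N=0$ on $Y_{s,n}$. Choose $n=n_0\le n_1\le\dots\le n_N$ such that $n_{j+1}$ satisfies the claim for $s-1$, $i$ and $n_j$. If $z\in M^i_{s,n_{j+1}}$, then the pullback of $z$ to $Y_{s-1,n_j}$ equals $\theta_{s-1,n_j}(f)$ for some $f\in A_i[[X_1,\dots,X_{s-1}]]$. By \eqref{eq:gysin}, the restriction of $z$ to $Y_{s,n_j}$ is then
\[
  \theta_{s,n_j}(f)+x_sz'\qquad\text{for some }z'\in M^i_{s,n_j}.
\]
Start with $z\in M^i_{s,n_N}$, and repeat this step with $z'$ in place of $z$. After $N$ steps, the restriction of $z$ to $Y_{s,n}$ is written as an element of the image of $\theta_{s,n}$ plus a multiple of $x_s^N=0$. So $m=n_N$ works.
\end{proof}

\begin{theorem}\label{thm:powerseries}
For $0\le s\le r$ and $i\in\Z$, the limit $\theta_s\colon A_i[[X_1,\dots,X_s]]\to M^i_s$ of the maps $\theta_{s,n}$ is an isomorphism.
\end{theorem}

\begin{proof}
We use induction on $s$, for all $i$ at once. The maps $\theta_{0,n}\colon A_i\to M^i_{0,n}$ are injective because $U_n$ has a rational point. By Lemma~\ref{lem:ML}, every component of an element of $M^i_0$ comes from $A_i$. This settles the case $s=0$.

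Let $s\geq1$. All towers in \eqref{eq:gysin} are Mittag-Leffler by Lemma~\ref{lem:ML}. So are the kernels of the maps, each being a quotient of the preceding tower. Hence \eqref{eq:gysin} remains exact in the limit. Since $\theta_{s-1}$ is surjective and lifts to $M^i_s$, the maps $M^i_s\to M^i_{s-1}$ are surjective for all $i$. We obtain short exact sequences
\[
  0\lra M^i_s\xrightarrow{\ x_s\ }M^i_s\lra M^i_{s-1}\lra0.
\]
As $\theta_{s-1}$ is bijective, every $z\in M^i_s$ can thus be written \emph{uniquely} as
\[
  z=\theta_s(f_0)+x_sz_1,\qquad f_0\in A_i[[X_1,\dots,X_{s-1}]],\quad z_1\in M^i_s.
\]
Applying this to $z_1$, and so on, produces a series $f=\sum_jf_jX_s^j$ such that $z-\theta_s(f)$ is divisible by every power of $x_s$. Since $x_s$ is nilpotent on each $Y_{s,n}$, it follows that $z=\theta_s(f)$. Conversely, if $\theta_s(\sum_jf_jX_s^j)=0$, then uniqueness gives successively $f_0=0$, $f_1=0$, and so on.
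\end{proof}

By Lemma~\ref{lem:ML} for $i=1$, the $\lim^1$-term in \ref{H3} vanishes for the sequence $Y_{r,n}$. Together with Lemma~\ref{lem:model}\,(b), this gives an isomorphism of rings $\GW^\pm(\B G)\cong M^0_r$. The canonical map is
\[
  \alpha\colon R\lra\GW^\pm(\B G),\qquad x\longmapsto\bigl(x(U_n)\bigr)_n.
\]

\begin{remark}
This is the map considered in \cite{HRZ}. Indeed, let $P\to Y$ be a $G$-torsor over an affine variety. The bundle $P\times^GV$ is generated by finitely many sections, so $P$ is a pullback of some $U_n\to Y_{r,n}$. Hence the classifying map of $P$ pulls $\alpha(x)$ back to $x(P)$. For the tautological torsors over the quaternionic Grassmannians $\HGr(r,n)$, which are affine, this property is the definition of the map in \cite[\S3.3]{HRZ}.
\end{remark}

\begin{corollary}\label{cor:main}
The map $\alpha$ is isomorphic to the inclusion
\[
  A[X_1,\dots,X_r]\subset A[[X_1,\dots,X_r]],
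\]
and it identifies $\GW^\pm(\B\Sp_{2r})$ with the $IO_{\Sp_{2r}}$-adic completion of $\GW^\pm(\Rep(\Sp_{2r}))$.
\end{corollary}

\begin{proof}
Consider the $A$-algebra homomorphisms
\[
  A[X_1,\dots,X_r]\xrightarrow{\ X_j\mapsto x_j\ }R\xrightarrow{\ \alpha\ }\GW^\pm(\B G)\xrightarrow[\cong]{\ \theta_r^{-1}\ }A[[X_1,\dots,X_r]].
\]
Their composite is the inclusion, so the first map is injective. It is surjective by Proposition~\ref{prop:generators}. As the $x_j$ lie in $I$, it takes $(X_1,\dots,X_r)$ onto $I$. Thus $\alpha$ is the $I$-adic completion.

Finally, $I=I^+\oplus I^-$ is a graded ideal with $I^+=IO_G$ and $I^-\cdot I^-\subset I^+$. Hence $I^2\subset IO_G\cdot R\subset I$, and the $I$-adic and $IO_G$-adic completions of $R$ coincide.
\end{proof}

\end{document}
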